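\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center} {\bf TRAVELING SALESMAN GROUPS AND \\ A METRIC CHARACTERIZATION OF NON-AMENABILITY} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{center} {\small ABSTRACT: We prove that a finitely generated group $\Gamma$ is non-amenable if and only if $\Gamma\wr S_n$ has the traveling salesman property $TS(2)$ for some $n$. This confirms a suggestion of W.Thurston, and the wreath product cannot be omitted. The same method proves Akhmedov's conjecture that Thompson's group $F$ is $TS(2)$. We also answer both of his questions on traveling salesman groups, and show that free Burnside groups of large odd exponent have Tarski number 6.} \end{center}

\vspace{1cm}

A group containing $\mathbb{F}_2$ is non-amenable. The converse is false: free Burnside groups of large odd exponent are counterexamples [Ad], and so is R.Thompson's group $F$, by a recent theorem of OpenAI ([O], see also [KL]). Whyte [Wh] and Gaboriau and Lyons [GL] recovered a converse by replacing the free subgroup with a forest drawn on the group. In the converse proved here, a Cayley graph itself is almost a forest.

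\medskip

{\bf Traveling salesman groups.} Roughly speaking, a group is in Akhmedov's class $TS(\lambda)$ if it has a generating set and an element $\xi$ such that a tour of any finite union of pairs $\{g,g\xi\}$ takes more than $\lambda$ steps per point. It is {\em weakly $TS$} if this holds for all $\lambda$. By an argument of Thurston, $TS(2)$ implies non-amenability. He suggested that some variant of the traveling salesman property might be {\em equivalent} to non-amenability, and $TS(\lambda)$ and weakly $TS$ were put forward in [Ak1, Section 3] as a first step. We show that it is enough to stabilize $TS(\lambda)$ by passing to the groups $\Gamma\wr S_n=\Gamma^n\rtimes S_n$.

\medskip

{\bf Theorem 1.} {\em For a finitely generated group $\Gamma$ the following are equivalent:

(i) $\Gamma$ is non-amenable;

(ii) $\Gamma\wr S_n\in TS(2)$ for some $n$;

(iii) for every $\lambda>1$, we have $\Gamma\wr S_n\in TS(\lambda)$ for all sufficiently large $n$.

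\noindent On the other hand, some finitely generated non-amenable groups are not $TS(2)$.}

\medskip

Akhmedov originally conjectured that $F$ is $TS(\lambda)$ for all $\lambda$ with one fixed generating set. Guba [Gu] disproved this, and the conjecture became $F\in TS(2)$ [Ak1, Conjecture 1]. We prove a stronger statement.

\medskip

{\bf Theorem 2.} {\em Thompson's group $F$ is weakly $TS$. In particular, $F\in TS(2)$.}

\medskip

Our proof uses the non-amenability of $F$, so it does not give a new proof of that fact.

\medskip

Both theorems come from Cayley graphs in which every finite subgraph has fewer than $1+\delta$ edges per vertex. Large girth, which was known for $F$ ([AST], [Br]), does not suffice for this, since free nilpotent groups also have large girth. A related asymptotic freeness of the reduced $C^*$-algebra of $F$ was recently proved by Bruce and Geffen [BG]. Wreath products were used earlier by Monod and Ozawa [MO] to turn a sufficient condition for non-amenability, namely non-unitarizability, into a necessary one.

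\vspace{0.8cm}

\begin{center} STRUCTURE OF THE PAPER \end{center}

\medskip

Section 1 defines sparse tuples and shows that they give $TS(\lambda)$.

Section 2 contains the main argument, a criterion for sparseness based on random labelings of graphs by elements of a non-amenable group.

Section 3 applies the criterion to $\Gamma\wr S_n$ and to $F$.

Section 4 proves the last assertion of Theorem 1 and answers Questions 1 and 2 of [Ak1].

Section 5 gives applications to group varieties and Tarski numbers.

\vspace{0.8cm}

\begin{center} SOME NOTATIONS. \end{center}

\medskip

{\bf 1.} Graphs may have loops and multiple edges. $V(Y)$ and $E(Y)$ are the sets of vertices and of unoriented edges of $Y$. An oriented edge $e$ goes from $e_-$ to $e_+$, and $\bar e$ is its reverse. A path is {\em reduced} if no edge $e$ is followed by $\bar e$. A map of graphs is an {\em immersion} if it is injective on the oriented edges leaving each vertex.

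\medskip

{\bf 2.} A {\em $k$-graph} is a set of vertices with $k$ partial injections $v\mapsto v\cdot i$, $1\le i\le k$. It has an edge $(v,i)$ of {\em color} $i$ from $v$ to $v\cdot i$ whenever $v\cdot i$ is defined. The {\em Cayley graph} of a tuple $(x_1,\dots,x_k)$ in a group $G$ is the $k$-graph on $G$ with $g\cdot i=gx_i$.

\medskip

{\bf 3.} A {\em labeling} of a graph by a group $H$ is a map $\alpha$ from oriented edges to $H$ with $\alpha(\bar e)=\alpha(e)^{-1}$.

\medskip

{\bf 4.} Given a generating set, $|g|$ is the word length of $g$, and $L(S)$ is the least length of a closed path visiting every point of the finite set $S$. If $S$ lies in a connected subgraph with $N$ edges, then $L(S)\le 2N$.

\medskip

{\bf 5.} A {\em connected F{\o}lner sequence} for $(x_1,\dots,x_k)$ is a sequence of finite sets $\Phi$, connected in the Cayley graph, with $|\Phi x_i\setminus\Phi|=o(|\Phi|)$ for all $i$. It exists whenever $\langle x_1,\dots,x_k\rangle$ is amenable: in each F{\o}lner set, take a component with the fewest boundary edges per vertex.

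\vspace{1cm}

{\bf 1. Definitions and basic properties.}

\bigskip

The first definition is from [Ak1] and [Ak2].

\medskip

{\em Definition 1.} Let $G$ be finitely generated and $\xi\in G$. A finite nonempty set $S\subseteq G$ is {\em $\xi$-related} if for each $s\in S$ at least one of $s\xi$, $s\xi^{-1}$ lies in $S$. We write $G\in TS(\lambda)$ if there are $\epsilon>0$, a finite generating set and $\xi\in G$ such that $L(S)>(\lambda+\epsilon)|S|$ for all $\xi$-related $S$. The group is {\em weakly $TS$} if it is $TS(\lambda)$ for all $\lambda>1$. It is $TS$ if, moreover, one generating set (equivalently, any one) serves for all $\lambda$.

\medskip

{\bf Proposition 1.} (Thurston; see [Ak1]) {\em Amenable groups are not $TS(2)$.}

\medskip

PROOF: Fix a generating set and $\xi$, and let $\Phi$ run through a connected F{\o}lner sequence. The set $S=\Phi\cap(\Phi\xi\cup\Phi\xi^{-1})$ is eventually $\xi$-related, $|S|=(1-o(1))|\Phi|$, and a spanning tree of $\Phi$ gives $L(S)\le2|\Phi|$. $\square$

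\medskip

{\em Definition 2.} A tuple of elements of $G$ is {\em $\delta$-sparse} if every finite nonempty subgraph $Y$ of its Cayley graph satisfies $|E(Y)|<(1+\delta)|V(Y)|$.

\medskip

{\bf Proposition 2.} {\em Let $x_1,\dots,x_r$ generate $G$, $r\ge1$, and let $(x_1,\dots,x_r,\xi)$ be $\delta$-sparse, where $0<\delta\le1/8$. Then, with respect to $x_1,\dots,x_r$, every $\xi$-related set $S$ satisfies $L(S)>|S|/(4\delta)$. Hence $G\in TS(\lambda)$ for $\lambda<1/(4\delta)$.}

\medskip

PROOF: Consider a connected subgraph with $N$ vertices which uses only the colors $1,\dots,r$, and suppose that $j$ edges of the last color have both ends in it. Then $N-1+j<(1+\delta)N$, that is,
$$j-1<\delta N. \eqno(1)$$

Sparseness forces $G\neq1$, so some generator $x$ is nontrivial. Apply (1), with $j=2$, to the union of the edge from $1$ to $x$ and of geodesics from $1$ to $\xi$ and from $x$ to $x\xi$. We get $1<\delta(2|\xi|+2)$, so $2|\xi|>3/(4\delta)$. Since $L(S)\ge2|\xi|$, this settles the case $|S|\le3$.

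If $|S|\ge4$, apply (1) to the subgraph traced by a shortest tour of $S$. Here $N\le L(S)$ and $j\ge|S|/2$, so $|S|/4\le |S|/2-1<\delta L(S)$. $\square$

\medskip

The next lemma says that a graph which is not sparse contains one that branches regularly.

\medskip

{\bf Lemma 1.} {\em Let $t\ge1$ be an integer. A finite nonempty graph with $|E|\ge(1+1/t)|V|$ has a nonempty connected subgraph $Z$ in which all degrees are at least 2, and in which any $t$ consecutive vertices of a reduced path include one of degree at least 3.}

\medskip

Proof: Among nonempty subgraphs satisfying the inequality, let $Z$ have the fewest vertices. It is connected, since otherwise one of its components would do. It has no vertex of degree at most 1, since deleting such a vertex preserves the inequality. As $|E(Z)|>|V(Z)|$, it has a vertex of degree at least 3.

Suppose that $t$ consecutive vertices of a reduced path have degree 2. They are distinct, as otherwise $Z$ would be a cycle. Deleting them removes $t$ vertices and at most $t+1$ edges, which again preserves the inequality. This contradicts the choice of $Z$. $\square$

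\vspace{1cm}

{\bf 2. A criterion for sparseness.}

\bigskip

Throughout this section $H$ is a non-amenable group. For $m\in\ell^1(H)$ and $h\in H$, put $(mh)(z)=m(zh^{-1})$. By Reiter's criterion there are a finite set $\Sigma\subset H$ and $\kappa>0$ such that
$$\sum_{h\in\Sigma}\|mh-m\|_1\ge\kappa \quad\text{for every probability measure $m$ on $H$.} \eqno(2)$$
We fix them, put $s=|\Sigma|$, and call a labeling {\em admissible} if its values lie in $\Sigma\cup\Sigma^{-1}\cup\{1\}$.

\medskip

{\bf Proposition 3.} {\em For every integer $t\ge1$ there is $g$ with the following property. Let $Q$ be a finite graph of girth greater than $g$, let $Z$ be a finite nonempty graph with $|E(Z)|\ge(1+1/t)|V(Z)|$, and let $\pi:Z\to Q$ be an immersion. Then $Q$ has an admissible labeling $\alpha$ for which no map $c$ from $V(Z)$ to a free right $H$-set satisfies}
$$c(e_+)=c(e_-)\,\alpha(\pi e)\quad\text{\em for all oriented edges $e$ of $Z$.} \eqno(3)$$

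\medskip

The idea is to put nontrivial labels on a random set of edges of density $T^{-2}$. A path of length $T$ usually misses this set, so $c$ is constant along it. But exponentially many such paths leave each vertex, and at their far ends all labels occur with nearly equal frequency. This forces the distribution of $c$ to be almost invariant.

\medskip

PROOF: By Lemma 1 we may replace $Z$ by a subgraph with the properties stated there. Choose a multiple $T$ of $t$ so large that
$$\eta:=\frac2T+T\sqrt{2s}\;2^{-T/(2t)}<\frac{\kappa}{2s},$$
and put $g=2T+2$, $q=T^{-2}$, $p=q/(2s)$. Suppose that (3) has a solution $c=c_\alpha$ for every admissible $\alpha$. Since $Z$ is connected, $c$ takes values in one orbit, which we identify with $H$.

\medskip

{\em The random labeling.} Treat the unoriented edges of $Q$ independently. Each is {\em active} with probability $q$. Inactive edges get the label 1. For an active edge, choose an orientation $f$ and an element $h\in\Sigma$ uniformly at random, put $\alpha(f)=h$ and $\alpha(\bar f)=h^{-1}$, and say that $f$ has {\em mark} $h$. A given oriented edge has a given mark with probability $p$. We write $\E_\alpha$ for the expectation over these choices.

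\medskip

{\em The random walk.} Independently of the marks, let $e_0$ be a uniformly random oriented edge of $Z$, and let $e_{j+1}$ be uniform among the edges other than $\bar e_j$ which leave $(e_j)_+$. The transition matrix is doubly stochastic, so every $e_j$ is uniformly distributed. We write $\E_w$ for the expectation over the walk. We need two facts.

(a) Given $e_0$, each path $(e_0,\dots,e_T)$ has probability at most $2^{-T/t}$. This follows from Lemma 1.

(b) The edges of one such path map to distinct unoriented edges of $Q$. The last edges of two different such paths with the same $e_0$ also map to distinct unoriented edges of $Q$. Indeed, $\pi$ takes these paths to different reduced paths of equal length from one vertex, and their union is a tree because it has at most $g$ edges.

\medskip

For an oriented edge $e$ of $Z$, let $u(e)\in\ell^1(H)$ be the unit mass at $c(e_-)$. Put $m=\E_w\,u(e_0)$. This is a probability measure depending on $\alpha$. Fix $h\in\Sigma$, and let $\chi(e)$ be the indicator of the event that $\pi e$ has mark $h$. Put
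$$m_h=\E_w\,\chi(e_0)u(e_0),\qquad m_h'=\E_w\,\chi(\bar e_0)u(e_0).$$
Since $\bar e_0$ is uniform, $m'_h=\E_w\,\chi(e_0)u(\bar e_0)$. So (3) gives $m_h'=m_hh$. We claim that
$$\E_\alpha\|m_h-pm\|_1\le\eta p,\qquad \E_\alpha\|m'_h-pm\|_1\le\eta p. \eqno(4)$$

Let $\psi(e)=\E_w[\chi(e_T)\mid e_0=e]$. Since $e_T$ is uniform,
$$m_h-pm=\E_w\big[\chi(e_T)(u(e_T)-u(e_0))\big]+\E_w\big[(\psi(e_0)-p)u(e_0)\big]. \eqno(5)$$

The expression in the first bracket has norm at most 2. It vanishes unless $\chi(e_T)=1$ and one of $\pi e_0,\dots,\pi e_{T-1}$ is active. For a fixed path this event has probability at most $pTq$, by (b). So the first term of (5) has expected norm at most $2pTq=2p/T$.

The second term has norm at most $\E_w|\psi(e_0)-p|$, a bound which does not involve $c$. For fixed $e$, by (a) and (b), $\psi(e)$ is a convex combination of independent indicators of mean $p$, with coefficients at most $2^{-T/t}$. Its variance is therefore at most $p\,2^{-T/t}$. So the second term has expected norm at most
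$$\sqrt p\;2^{-T/(2t)}=p\,T\sqrt{2s}\;2^{-T/(2t)}.$$
This proves the first inequality of (4). The second is proved in the same way, with $e\mapsto\chi(\bar e)$ in place of $\chi$.

\medskip

From $m'_h=m_hh$ we get $p\|mh-m\|_1\le\|m_h-pm\|_1+\|m'_h-pm\|_1$. Hence
$$\E_\alpha\sum_{h\in\Sigma}\|mh-m\|_1\le2s\eta<\kappa,$$
contrary to (2). $\square$

\bigskip

The labeling in Proposition 3 depends on $Z$. To exclude all $Z$ at once, we use all admissible labelings side by side. The result is a finite list of conditions on a tuple which guarantees sparseness.

\medskip

{\bf Proposition 4.} {\em Let $k\ge2$ and $0<\delta\le1$. There is a finite $k$-graph $R$, with edges of every color and with a labeling $\alpha$ by $H$, such that the following hold.

(i) $V(R)$ has a linear order for which every map $v\mapsto v\cdot i$ is increasing, and $v\cdot1<v$ whenever $v\cdot 1$ is defined.

(ii) Let a group $G$ act on the left on a free right $H$-set $\Omega$, commuting with $H$. Suppose that $x_1,\dots,x_k\in G$ and points $\omega_v\in\Omega$, $v\in V(R)$, satisfy
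$$x_i(\omega_{v\cdot i})=\omega_v\,\alpha(v,i)\quad\text{for every edge $(v,i)$ of $R$.} \eqno(6)$$
Then $(x_1,\dots,x_k)$ is $\delta$-sparse.}

\medskip

PROOF: Put $t=\lceil2/\delta\rceil$ and take $g$ from Proposition 3. Free groups are residually nilpotent, so the Cayley graph of the free nilpotent group $W$ on $a_1,\dots,a_k$ has girth greater than $g$ if the class is large. Being torsion free and nilpotent, $W$ has a bi-invariant linear order. Reversing the order if necessary, assume $a_1<1$. Since $W$ is amenable, some finite subset spans a $k$-graph $Q$ with at least $(1-\delta/4)|V(Q)|$ edges of each color.

Let $R$ be a disjoint union of copies of $Q$, one for each admissible labeling, each carrying that labeling. Order each copy as in $W$, and put the copies one after another. Then (i) holds.

Suppose that (ii) fails for a subgraph $Y$ of the Cayley graph. Let $Z$ be the $k$-graph on $V(Y)\times V(Q)$ in which $(y,v)\cdot i=(yx_i,v\cdot i)$ whenever $(y,i)$ is an edge of $Y$ and $(v,i)$ is an edge of $Q$. Then
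$$|E(Z)|\ge(1-\delta/4)(1+\delta)|V(Z)|\ge(1+1/t)|V(Z)|,$$
and the projection $Z\to Q$ is an immersion. Given an admissible labeling of $Q$, identify $Q$ with the corresponding copy in $R$ and put $c(y,v)=y(\omega_v)$. By (6),
$$c(yx_i,v\cdot i)=y\big(\omega_v\,\alpha(v,i)\big)=c(y,v)\,\alpha(v,i).$$
So (3) is solvable for every admissible labeling, contrary to Proposition 3. $\square$

\vspace{1cm}

{\bf 3. Wreath products and Thompson's group.}

\bigskip

By Propositions 2 and 4, it remains to solve (6) in such a way that $x_1,\dots,x_{k-1}$ generate the group. We then take $\xi=x_k$. To obtain generation we use a device of B.H. and H.Neumann [NN]: the generators receive extra factors, with supports so far apart that commutators can isolate them.

\medskip

{\bf Proof of the equivalences in Theorem 1.} Clearly (iii) implies (ii). If $\Gamma$ is amenable then so is $\Gamma\wr S_n$, so (ii) implies (i) by Proposition 1.

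Assume (i). Fix generators $y_2,\dots,y_{k-1}$ of $\Gamma\wr S_3$, and let $0<\delta\le1/8$. Take $R$ and $\alpha$ from Proposition 4 with $H=\Gamma$. Put $N=|V(R)|$ and $M=N+2$, and let $n\ge kM$.

The group $G=\Gamma\wr S_n$ is the automorphism group of the free right $\Gamma$-set $\Omega=(\Z/n)\times\Gamma$. For $A\subseteq\Z/n$, let $G_A\cong\Gamma\wr{\rm Sym}(A)$ consist of the elements which are trivial outside $A\times\Gamma$. Let $\phi:G\to\Gamma/[\Gamma,\Gamma]\times\Z/2$ record the product of the coordinates and the sign of the permutation.

By Proposition 4(i), the edges of color 1 form disjoint paths. So we can number the vertices of $R$ by $1,\dots,N$ in such a way that $v\cdot1=v-1$ whenever $v\cdot1$ is defined. Put $\omega_v=(v,1)$. Choose $x_1\in G$ which satisfies (6) and induces the cycle $j\mapsto j+1$ of $\Z/n$.

Let $J=\{1,\dots,M\}$. For $2\le i\le k$, choose $u_i\in G_J\cap\ker\phi$ satisfying (6) in place of $x_i$. To do so, extend the partial injection $v\cdot i\mapsto v$ to a permutation of $\{1,\dots,N\}$, insert the labels, and use the positions $N+1$, $N+2$ to correct the value of $\phi$. Regard the $y_i$ as generators of $G_A$, where $A=\{-2,-1,0\}$, and put
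$$x_i=u_i\cdot x_1^{iM}y_ix_1^{-iM}\quad(2\le i\le k-1),\qquad x_k=u_k.$$
The second factor of $x_i$ lies in $G_{A+iM}$, and $A+iM$ misses $J$. So (6) holds, and $(x_1,\dots,x_k)$ is $\delta$-sparse.

We show that $P=\langle x_1,\dots,x_{k-1}\rangle$ equals $G$. It contains the elements
$$x_1^{-iM}x_ix_1^{iM}=(x_1^{-iM}u_ix_1^{iM})\,y_i,\qquad 2\le i\le k-1.$$
The sets $J-iM$ are disjoint from each other and from $A$. So the first factors commute with each other and with $G_A$, and the group generated by these elements has commutator subgroup $[G_A,G_A]$. Conjugating by $x_1$, we get $[G_{A+j},G_{A+j}]\subseteq P$ for all $j$.

Hence $P$ contains all 3-cycles of consecutive positions, and so the alternating group. It also contains the elements of $\Gamma^n$ with entries $\gamma,\gamma^{-1}$ in two positions of $A$ and 1 elsewhere. By conjugation, the same holds for any two positions. The commutator of $(\gamma,\gamma^{-1},1)$ and $(\gamma',1,\gamma'^{-1})$ is $([\gamma,\gamma'],1,1)$. It follows that $P\supseteq\ker\phi$. Finally, the elements $\phi(x_i)=\phi(y_i)$, $2\le i\le k-1$, generate $\phi(G)$. Thus $P=G$.

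By Proposition 2, $G\in TS(\lambda)$ for $\lambda<1/(4\delta)$. This proves (iii). $\square$

\bigskip

For Theorem 2 we use the action of $F$ on the line (see [BB]). Call an increasing homeomorphism between intervals {\em dyadic} if it consists of finitely many pieces $t\mapsto2^at+b$, with $a\in\Z$, $b\in\Z[1/2]$ and breakpoints in $\Z[1/2]$. Then $F$ is the group of dyadic homeomorphisms of $\R$ which are integer translations near $-\infty$ and near $+\infty$. These two translations define a homomorphism $\phi:F\to\Z^2$. For an open interval $U$, let $F_c(U)$ consist of the elements with compact support in $U$, so that $\ker\phi=F_c(\R)$. We use two standard facts [CFP, \S4].

\medskip

(F1) Any two nondegenerate compact intervals with ends in $\Z[1/2]$ are related by a dyadic homeomorphism.

(F2) For such an interval $K$, the group $F_K$ of elements supported in $K$ is isomorphic to $F$, so it has two generators. Its commutator subgroup is $F_c({\rm int}\,K)$.

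\medskip

{\bf Proof of Theorem 2.} The group $H=F_{[0,1]}\cong F$ is non-amenable by [O] (see also [KL, Theorem 1.1]). Let $0<\delta\le1/8$, and take $R$ and $\alpha$ from Proposition 4 with $k=6$. Number the vertices $1,\dots,N$ in increasing order.

Let $\Omega$ be the set of increasing embeddings $[0,1]\to\R$. Composition makes it a free right $H$-set with a commuting left action of $F$. Put $\omega_v(t)=2v+t$ and $I_v=[2v,2v+1]$. Then (6) prescribes a dyadic homeomorphism $I_{v\cdot i}\to I_v$ for each edge $(v,i)$. For each color these maps respect the order of the intervals, by Proposition 4(i).

We first extend the maps of color 1 to an element $x_1\in F$ with $x_1(t)>t$ for all $t$. They move each of their intervals entirely to the right of itself. On the two unbounded gaps we extend by translations. A bounded gap $[a,b]$ must go to an interval $[a',b']$, where $a'\ge a+2$ and $b'\ge b+2$ are integers. Cut both intervals into $2^j$ equal parts of length less than 1, and match the corresponding parts by (F1). Each part is then moved entirely to the right of itself.

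Choose an integer $l$ greater than $2N+1$ and $x_1(0)$, and put $K=[0,l]$. Choose $M$ with $x_1^M(0)>l$. Then the intervals $x_1^{jM}(K)$, $j\in\Z$, are pairwise disjoint. By (F1), the maps of color $i\ge2$ extend to some $u_i\in F_K$. Let $y_2,y_3$ generate $F_K$. Let $z_4,z_5\in F$ be trivial on $K$ and such that $\phi(z_4),\phi(z_5)$ generate $\Z^2$. Put
$$x_i=u_i\cdot x_1^{iM}y_ix_1^{-iM}\quad(i=2,3),\qquad x_i=u_iz_i\quad(i=4,5),\qquad x_6=u_6.$$
For $i\ge2$ the elements $x_i$ and $u_i$ agree on $K$. So (6) holds, and $(x_1,\dots,x_6)$ is $\delta$-sparse.

We show that $P=\langle x_1,\dots,x_5\rangle$ equals $F$. It contains $(x_1^{-iM}u_ix_1^{iM})y_i$ for $i=2,3$. The supports of the first factors are disjoint from each other and from $K$. As before, it follows that $P$ contains $[F_K,F_K]$. By (F2), $P$ contains $F_c(U_j)$ for all the intervals $U_j=(x_1^j(0),x_1^j(l))$. These intervals cover $\R$, and consecutive ones overlap.

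If $a<a'<b<b'$ lie in $\Z[1/2]$, then $F_c((a,b))$ and $F_c((a',b'))$ generate $F_c((a,b'))$. Indeed, by (F1), any element of $F_c((a,b'))$ is conjugated into $F_c((a,b))$ by an element of $F_c((a',b'))$. By induction, $P\supseteq F_c(\R)=\ker\phi$. Since $\phi(x_4),\phi(x_5)$ generate $\Z^2$, we get $P=F$.

By Proposition 2, $F\in TS(\lambda)$ for $\lambda<1/(4\delta)$, and $\delta$ was arbitrary. $\square$

\vspace{1cm}

{\bf 4. Counterexamples and products of groups.}

\bigskip

There is a finitely generated non-amenable group $\Gamma_0$ all of whose 2-generated subgroups are finite. This follows from Golod's construction and Ershov's theorem on Golod--Shafarevich groups; see [Er] and [EGS]. Put $\Delta=\Gamma_0\times\Z$. For every $n$, all 2-generated subgroups of $\Delta^n$ are amenable.

\medskip

{\bf Proposition 5.} {\em For every $n\ge1$, the non-amenable group $\Delta^n$ is not $TS(2)$, and $\Delta\wr S_n$ is not weakly $TS$.}

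\medskip

PROOF: Fix a generating set of $\Delta^n$ and an element $\xi$. Some generator $x$ has nonzero image in $\Z^n$, hence infinite order. Let $\Phi$ run through a connected F{\o}lner sequence for $(x,\xi)$. Then $\Phi$ splits into $|\Phi x\setminus\Phi|=o(|\Phi|)$ maximal {\em $x$-strings} $\{g,gx,\dots,gx^j\}$. They can be joined into a connected graph by $o(|\Phi|)$ paths of length $|\xi|$. So $L(\Phi)\le(2+o(1))|\Phi|$. As in Proposition 1, $\Phi$ contains a $\xi$-related set of size $(1-o(1))|\Phi|$. Thus $\Delta^n\notin TS(2)$.

Now fix a generating set of $\Delta\wr S_n$ and an element $\xi$. The subgroup $\Delta^n$ has index $n!$, so it is generated by elements of length at most $d=2\cdot n!$. One of them, $z$, has infinite order. Put $z'=\xi z\xi^{-1}\in\Delta^n$, and let $\Phi$ run through a connected F{\o}lner sequence for $(z,z')$. The set $S=\Phi\cup\Phi\xi$ is $\xi$-related.

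The set $\Phi$ splits into $o(|\Phi|)$ $z$-strings. It also splits into $o(|\Phi|)$ $z'$-strings, and right multiplication by $\xi$ turns these into $z$-strings covering $\Phi\xi$. Since $\Phi$ is connected, all the $z$-strings can be joined by $o(|\Phi|)$ paths of length $|\xi|$. Hence $L(S)\le(4d+o(1))|S|$. As $d$ does not depend on the generating set, $\Delta\wr S_n\notin TS(4d)$. $\square$

\medskip

This completes the proof of Theorem 1. Applying that theorem to $\Delta$, we also obtain an affirmative answer to Question 2 of [Ak1].

\medskip

{\bf Corollary 1.} {\em For every $\lambda\ge2$ there is a group in $TS(\lambda)$ which is not weakly $TS$ and has a subgroup of finite index which is not $TS(2)$. In particular, $TS(\lambda)$ is not a quasi-isometry invariant.}

\medskip

Question 1 of [Ak1] asks whether a product of two $TS$ groups is $TS$. It never is. Like Guba's argument for $F$ [Gu], the proof rests on commutation.

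\medskip

{\bf Proposition 6.} {\em If $\Gamma_1,\Gamma_2$ are infinite finitely generated groups, then $\Gamma_1\times\Gamma_2$ is not $TS$.}

\medskip

PROOF: Use the union of generating sets of the factors, and let $\xi=(\xi_1,\xi_2)$. Choose connected sets $A\subset\Gamma_1$ and $B\subset\Gamma_2$ with $N$ elements each. The set
$$S=(A\xi_1^{-1}\times B)\cup(A\times B\xi_2)$$
is $\xi$-related, and $|S|\ge N^2$. It is covered by $N$ connected columns $\{a\xi_1^{-1}\}\times B$ and $N$ connected rows $A\times\{b\xi_2\}$. Since $(a\xi_1^{-1},b)\xi=(a,b\xi_2)$, each column is within distance $|\xi|$ of each row. So $S$ lies in a connected graph with at most $2N^2+2N|\xi|$ edges, and $L(S)<5|S|$ for large $N$. $\square$

\medskip

{\bf Remark 1.} Proposition 6 applies to $\mathbb{F}_2\times\mathbb{F}_2$. So Remark 11 of [Ak1], which asserts without proof that this group is $TS$, is incorrect.

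\vspace{1cm}

{\bf 5. Applications.}

\bigskip

{\bf Group varieties.} It is shown in [Ak1] that the criteria of that paper fail for the relatively free groups of the variety $[X^p,Y^p]=1$. Proposition 4 does apply to such groups, since it does not require a faithful action.

\medskip

{\bf Corollary 2.} {\em For every $\lambda>1$ there is $p$ such that the free group of rank 5 in the variety $[X^p,Y^p]=1$ is $TS(\lambda)$.}

\medskip

PROOF: Let $\Gamma$ be a 2-generated non-amenable group of finite exponent $r$ [Ad]. Then $\Gamma\wr S_3$ has four generators, so we may take $k=6$ in the proof of Theorem 1. The resulting group $\Gamma\wr S_n$ satisfies the law $X^p=1$ with $p=r\cdot n!$. Map the five free generators to $x_1,\dots,x_5$, and let $\xi$ be a preimage of $x_6$. Condition (6) holds for the induced action on $\Omega$, so Propositions 4 and 2 apply. $\square$

\bigskip

{\bf Tarski numbers.} The Tarski number $\tau(G)$ is the least number of pieces in a paradoxical decomposition of $G$. It is at most the Tarski number of any subgroup, and it is at least 6 for torsion groups. For free Burnside groups of large odd exponent, the bounds $6\le\tau\le14$ were obtained in [CGH]; see also [EGS].

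\medskip

{\bf Lemma 2.} {\em If $G$ contains a 1-sparse tuple $(a,b,c,d)$, then $\tau(G)\le6$.}

\medskip

Proof: Join $(g,1)\in G\times\{1,2\}$ to $g,ga,gb$, and join $(g,2)$ to $g,gc,gd$. The neighbors of a finite set $A\subset G\times\{1,2\}$ span at least $2|A|$ edges of the Cayley graph, so there are at least $|A|$ of them. Hall's marriage theorem gives an injection $G\times\{1,2\}\to G$ sending each point to a neighbor. Sorting its image by the six possible moves gives a paradoxical decomposition. $\square$

\medskip

Subtuples of sparse tuples are sparse, so the proof of Theorem 1 gives the following.

\medskip

{\bf Corollary 3.} {\em If $\Gamma$ is a finitely generated non-amenable group, then $\tau(\Gamma\wr S_n)\le6$ for all large $n$, with equality if $\Gamma$ is a torsion group.}

\medskip

For free Burnside groups no wreath product is needed. As in [Ak1], we use the following fact ([Ol], proof of Theorem 19.1): for sufficiently large odd $n$, a nonempty reduced word with no nonempty subword $A^6$ is nontrivial in $\mathbb{B}(m,n)$. Related criteria and isoperimetric inequalities appear in [CST]. The count below is of a standard kind in the study of power-free words.

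\medskip

{\bf Proposition 7.} {\em For all $m\ge2$ and all sufficiently large odd $n$, we have $\tau(\mathbb{B}(m,n))=6$.}

\medskip

PROOF: The group $\mathbb{B}(4,n)$ embeds in $\mathbb{B}(m,n)$ [Sh]. By Lemma 2, it suffices to show that its basis is 1-sparse. If it is not, Lemma 1 with $t=1$ gives a finite subgraph $Z$ of the Cayley graph with all degrees at least 3.

Run the random reduced walk of Section 2 on $Z$. It spells a reduced word, and each new letter takes any given value with conditional probability at most $1/2$. Let $p_N$ be the probability that the first $N$ letters contain no sixth power, so $p_1=1$. We show by induction that $p_N\ge0.9\,p_{N-1}$. If the first sixth power to appear ends at letter $N$ and has period $j$, then the first $N-5j$ letters contain no sixth power and determine the next $5j$. Therefore
$$p_{N-1}-p_N\le\sum_{1\le j\le N/6}p_{N-5j}\,2^{-5j}\le p_{N-1}\sum_{j\ge1}(1.8)^{-5j}\le0.1\,p_{N-1}.$$

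So $p_N>0$ for all $N$, and $Z$ has arbitrarily long reduced paths whose words contain no sixth power. A long enough path visits some vertex twice. The subword between the two visits is trivial in $\mathbb{B}(4,n)$, a contradiction. $\square$

\medskip

The generating sets in Theorem 2 are far from the standard one, for which the inequality of $TS(2.5)$ fails [Gu]. Our method does not decide the following.

\medskip

{\bf Question.} Does $F$ satisfy the inequality of $TS(2)$ in its standard generators?

\vspace{1.2cm}

REFERENCES:

\bigskip

[Ad] Adian, S. Random walks on free periodic groups. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 46} (1982), 1139--1149.

[Ak1] Akhmedov, A. A new metric criterion for non-amenability I. arXiv:0902.4755.

[Ak2] Akhmedov, A. Traveling salesman problem in groups. {\em Contemp. Math.} {\bf 372} (2005).

[AST] Akhmedov, A., Stein, M., Taback, J. Free limits of Thompson's group $F$. {\em Geom. Dedicata} {\bf 155} (2011).

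[BB] Belk, J., Brown, K. Forest diagrams for elements of Thompson's group $F$. {\em Internat. J. Algebra Comput.} {\bf 15} (2005).

[Br] Brin, M. The free group of rank 2 is a limit of Thompson's group $F$. {\em Groups Geom. Dyn.} {\bf 4} (2010).

[BG] Bruce, C., Geffen, S. C*-selflessness and $\mathcal{Z}$-stability for Thompson's group $F$. arXiv:2610.28473.

[CFP] Cannon, J., Floyd, W., Parry, W. Introductory notes on Richard Thompson's groups. {\em Enseign. Math.} {\bf 42} (1996).

[CST] Cascioli, A., Shepherd, S., Tent, K. A new proof of nonamenability for free Burnside groups of odd exponent. arXiv:2611.16826.

[CGH] Ceccherini-Silberstein, T., Grigorchuk, R., de la Harpe, P. Amenability and paradoxical decompositions for pseudogroups and discrete metric spaces. {\em Proc. Steklov Inst. Math.} {\bf 224} (1999).

[Er] Ershov, M. Kazhdan quotients of Golod--Shafarevich groups. {\em Proc. London Math. Soc.} {\bf 102} (2011).

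[EGS] Ershov, M., Golan, G., Sapir, M. The Tarski numbers of groups. {\em Adv. Math.} {\bf 284} (2015).

[GL] Gaboriau, D., Lyons, R. A measurable-group-theoretic solution to von Neumann's problem. {\em Invent. Math.} {\bf 177} (2009).

[Gu] Guba, V. Traveller salesman property and Richard Thompson's group $F$. {\em Contemp. Math.} {\bf 394} (2006), 137--142.

[KL] Kim, S., Lodha, Y. A note on the proof of nonamenability of $F$. arXiv:2610.18360.

[MO] Monod, N., Ozawa, N. The Dixmier problem, lamplighters and Burnside groups. {\em J. Funct. Anal.} {\bf 258} (2010).

[NN] Neumann, B.H., Neumann, H. Embedding theorems for groups. {\em J. London Math. Soc.} {\bf 34} (1959).

[O] OpenAI. Thompson's group $F$ is nonamenable. Preprint, 2026, github.com/openai/math.

[Ol] Olshanski, A. {\em The geometry of defining relations in groups.} Nauka, Moscow, 1989.

[Sh] Shirvanyan, V. Embedding the group $B(\infty,n)$ in the group $B(2,n)$. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 40} (1976).

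[Wh] Whyte, K. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. {\em Duke Math. J.} {\bf 99} (1999).

\end{document}
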